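# A short proof of the Sakai–Tanno theorem on pre-Tukey types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai and Tanno determined all pre-Tukey reductions among the dominating order, the meager ideal, the null ideal, $\omega_1$ and $[\omega^\omega]^\omega$, under a hypothesis that holds in the Solovay model and in $L(\mathbb R)$ under determinacy. We give a short proof under the same hypothesis. One basis lemma yields two boundedness principles. All the non-reductions follow from these, a translation argument and the Kuratowski–Ulam theorem.

## 1. Introduction

We work in $\mathsf{ZF}+\mathsf{DC}$. A map between directed sets is *Tukey* if preimages of bounded sets are bounded. Let $E^*$ be the set of nonempty upward closed subsets of $E$, ordered by reverse inclusion. Following [12], $D$ is *pre-Tukey reducible* to $E$, written $D\preceq E$, if there is a Tukey map $D\to E^*$.

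Order $\omega^\omega$ by eventual domination $\le^*$. Order the meager ideal $\mathcal M$ and the null ideal $\mathcal N$ of $2^\omega$, as well as $\mathcal C=[\omega^\omega]^\omega$, by inclusion. The hypothesis $(\star)$ consists of two statements.

1. $\omega_1$ is inaccessible in $L[S]$ for every set $S$ of ordinals.
2. Every $A\subseteq\omega^\omega$ is $\infty$-Borel. That is, there are a set $S$ of ordinals and a formula $\varphi$ such that $x\in A\iff L[S][x]\models\varphi(S,x)$ for all $x$.

The main theorem of [12], displayed there as Figure 1, is the following.

**Theorem (Sakai–Tanno).** *Assume $(\star)$. Then*
$$\omega^\omega\preceq\mathcal M\preceq\mathcal N\preceq\mathcal C\qquad\text{and}\qquad\omega_1\preceq\mathcal C. \tag{1}$$
*The only reductions between distinct members of these five directed sets are those that follow from (1) by transitivity.*

### Previous work

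The only earlier proof under $(\star)$ that I know of is the original one. It uses five separate forcing arguments.

- For $\mathcal M\not\preceq\omega^\omega$ it uses Laver forcing, fusion, and the theorem that Laver forcing adds no Cohen reals.
- For $\mathcal N\not\preceq\mathcal M$ it uses the Cohen–Hechler iteration, a covering theorem for that iteration, and the theorem that $\sigma$-centered forcing adds no random reals.
- For $\omega^\omega\not\preceq\omega_1$ it uses Cohen forcing and a collapse.
- For $\omega_1\not\preceq\mathcal N$ it uses amoeba forcing, its associated $\sigma$-ideal, and a collapse.
- For $\mathcal C\not\preceq\mathcal N$ it also uses the intermediate model theorem and absorption into a collapse.

An absoluteness argument, credited to Schilhan in [12, §4.5], gives the first two non-reductions quickly. It applies only in particular models, and assumes a weakly compact cardinal or a proper class of Woodin cardinals.

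We use a form of *Goldstern's principle*, which says that an increasing family of null sets indexed by $\omega^\omega$ has null union. Goldstern [5] proved this for analytic families using random reals. Goto [6] proved it for all families under $\mathsf{AD}$ and in Solovay models; see also Schilhan [13]. We prove the form we need from $(\star)$.

### What is new

The theorem is not new. The proof makes three simplifications.

1. Both $\mathcal M\not\preceq\omega^\omega$ and $\mathcal N\not\preceq\mathcal M$ follow in a few lines from Goldstern's principle and the Baire property. This removes Laver forcing, Hechler forcing and their preservation theorems.
2. A single basis lemma (Lemma 4) gives both Goldstern's principle under $(\star)$ and $\omega_1\not\preceq\mathcal N$. It isolates the idea of the amoeba argument in [12, §4.3].
3. The relation $\omega^\omega\not\preceq\omega_1$ follows directly from Kuratowski–Ulam, and $\mathcal C\not\preceq\mathcal N$ follows by transitivity.

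No result of [12] is used. Beyond elementary measure and category, we use the forcing theorem, $\Pi^1_1$ absoluteness, the Kuratowski–Ulam theorem, and the following textbook fact [2, 14].

**(R)** If $x$ is random over an inner model $W$ of $\mathsf{ZFC}$, then every real of $W[x]$ is the value at $x$ of a Borel function coded in $W$. Moreover, every member of $\omega^\omega\cap W[x]$ is dominated by a member of $\omega^\omega\cap W$.

The first two reductions in (1) are classical, and [12] quotes their constructions from [2]. We prove them in Section 5 for completeness.

## 2. Preliminaries

Throughout, "increasing" means weakly order preserving.

**Lemma 1.** *$D\preceq E$ if and only if $D$ is the union of an increasing family $(B_e)_{e\in E}$ of bounded sets.*

*Proof.* Given a Tukey map $\pi:D\to E^*$, put $B_e=\{d:e\in\pi(d)\}$. These sets increase and cover $D$. Each is bounded, because $\pi[B_e]$ is bounded by $\{e':e'\ge e\}$.

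Conversely, put $\pi(d)=\{e:d\in B_e\}$. If $e\in U\in E^*$, then $\{d:\pi(d)\supseteq U\}\subseteq B_e$. So $\pi$ is Tukey. ∎

If $(B_e)$ witnesses $D\preceq E$ and $(B'_i)$ witnesses $E\preceq I$, then the sets $\bigcup_{e\in B'_i}B_e$ witness $D\preceq I$. Thus $\preceq$ is transitive.

An increasing map $F:E\to D$ with cofinal range gives $D\preceq E$, by taking $B_e=\{d:d\le F(e)\}$. When $D$ is $\mathcal M$, $\mathcal N$ or $\omega_1$, the converse holds, by taking $F(e)=\bigcup B_e$.

**Assume $(\star)$ until the end of Section 4.** A *real* is an element of $\omega^\omega$, $2^\omega$, $\mathcal P(\omega\times\omega)$, or a finite product of these. A *model* is a class $W=L[S]$, where $S$ is a set of ordinals. If $x$ is a real, then $W[x]$ is again a model. By $(\star)$, the set $\mathcal P(\alpha)\cap W$ is countable for every $\alpha<\omega_1$. In particular, $W$ has only countably many reals.

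Call a set $A$ of reals *local over $W$* if there is a formula $\varphi$, with parameters in $W$, such that for all $x$,
$$x\in A\iff W[x]\models\varphi(x).$$
By $(\star)$, every set of reals is local over some model. If a set of pairs is local over $W$, then its section at $x$ is local over $W[x]$.

For a name $\dot x\in W$, we write "$\dot x\in A$" for the sentence "$W[\dot x]\models\varphi(\dot x)$" of the forcing language. For every $W$-generic filter $G$ in $V$, this sentence holds in $W[G]$ exactly when $\dot x[G]$ really belongs to $A$.

**Lemma 2.** *Let $X$ be $2^\omega$ or $\omega^\omega$. There is no $R\subseteq X^2$ such that every section $\{y:(x,y)\in R\}$ is comeager and every section $\{x:(x,y)\in R\}$ is meager.*

*Proof.* By Kuratowski–Ulam, it suffices to show that every $R\subseteq X^2$ has the Baire property. We use Solovay's argument [14]. Let $R$ be local over $W$. Let $O$ be the union of the basic open sets that force the Cohen generic point of $X^2$ into $R$. Then $R$ and $O$ agree on the comeager set of points that are Cohen over $W$. ∎

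For $c\in2^\omega$ and $f\in\omega^\omega$, put
$$M(c,f)=\{x\in2^\omega: x\text{ agrees with }c\text{ on }[n,n+f(n)]\text{ for only finitely many }n\}.$$
This set is meager, and it increases with $f$ in the order $\le^*$. The next lemma is the combinatorial content of the Truss–Miller theorem $\operatorname{add}(\mathcal M)=\min(\mathfrak b,\operatorname{cov}(\mathcal M))$; see [2, 3]. It does not use $(\star)$.

**Lemma 3.** *If $X\in\mathcal M$, then for comeager many $c$ there is $f$ with $X\subseteq M(c,f)$.*

*Proof.* Cover $X$ by closed nowhere dense sets $K_0\subseteq K_1\subseteq\cdots$. For comeager many $c$, no finite modification of $c$ lies in $\bigcup_nK_n$. Fix such a $c$. No point of $K_n$ agrees with $c$ on $[n,\infty)$. By compactness, there is a least $f(n)$ such that no point of $K_n$ agrees with $c$ on $[n,n+f(n)]$. Then $\bigcup_nK_n\subseteq M(c,f)$. ∎

## 3. The basis lemma and two boundedness principles

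For $a\subseteq\omega\times\omega$, define the weight
$$w(a)=\sum_{(n,k)\in a}2^{-n}.$$
Let $\Sigma=\{a:w(a)<\infty\}$, ordered by inclusion modulo finite sets, $\subseteq^*$. Identifying functions with their graphs, we have $\omega^\omega\subseteq\Sigma$.

**Lemma 4 (Basis lemma).** *Let $W\subseteq W'$ be models such that the set of reals of $W$ is countable in $W'$. Every nonempty upward closed $U\subseteq\Sigma$ that is local over $W$ has an element in $W'$.*

We use a version of amoeba forcing [8] and the standard absoluteness argument for its maximal antichains [7].

*Proof.* Let $P=\{p\in\Sigma:w(p)<1\}$, ordered by reverse inclusion. Conditions $p,q$ are compatible exactly when $w(p\cup q)<1$. Every $p\in P$ has a finite subset $s$ with $w(s)+2w(p\setminus s)<1$, and two conditions with the same $s$ are compatible. So $P^W$ is ccc in $W$, and each of its maximal antichains in $W$ is coded by a real of $W$.

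Hence $W'$ contains an enumeration $(A_n)$ of these antichains, and therefore a $W$-generic filter $G\subseteq P^W$. The union of any filter has weight at most $1$, so it belongs to $\Sigma$. We show that $\bigcup G\in U$.

Otherwise, some $p\in G$ forces $\bigcup\dot G\notin U$. Take $a\in U$. Since $U$ is invariant under finite changes, we may delete finitely many points of $a$ so that $q_0=p\cup a\in P$.

The statement "every member of $P$ is compatible with a member of $A_n$" is $\Pi^1_1$ in a code for $A_n$, so it holds in $V$. We can therefore choose $p_n\in A_n$ recursively so that $q_{n+1}=q_n\cup p_n\in P$. The filter
$$G'=\{u\in P^W: u\subseteq q_n\text{ for some }n\}$$
contains $p$ and every $p_n$. Thus it is $W$-generic and $\bigcup G'\notin U$. But $G'$ contains every finite subset of $a$, so $a\subseteq\bigcup G'$. This contradicts the upward closure of $U$. ∎

**Lemma 5 (Goldstern's principle for $\le^*$).** *Every $\le^*$-increasing family $(B_f)_{f\in\omega^\omega}$ of null sets has null union.*

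*Proof.* For $a\in\Sigma$, let $f_a(n)=\max\{k:(n,k)\in a\}$, where $\max\emptyset=0$. The map $a\mapsto f_a$ is increasing and maps $\Sigma$ onto $\omega^\omega$.

Let $\{(x,a):x\in B_{f_a}\}$ be local over $W$. Let the real $r$ enumerate the reals of $W$, and let $d$ dominate the countably many members of $\omega^\omega\cap W[r]$. Almost every $x$ is random over $W[r]$. So it suffices to show that each such $x$ in $\bigcup_fB_f$ lies in $B_d$.

The set $U=\{a\in\Sigma:x\in B_{f_a}\}$ is nonempty, upward closed and local over $W[x]$. Since $x$ is also random over $W$, fact (R) shows that the set of reals of $W[x]$ is countable in $W[r][x]$. Lemma 4 gives $a\in U\cap W[r][x]$. By (R) over $W[r]$, we have $f_a\le^*d$. Hence $x\in B_{f_a}\subseteq B_d$. ∎

**Lemma 6.** *Every increasing map $\rho:\Sigma\to\omega_1$ is bounded.*

*Proof.* Choose $W$ so that
$$R=\{(a,z):a\in\Sigma\text{ and }z\text{ is a well-order of }\omega\text{ of type at most }\rho(a)\}$$
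is local over $W$. For infinite $\alpha<\omega_1$, put $U_\alpha=\{a:\rho(a)\ge\alpha\}$. Let $\dot z_\alpha$ be the canonical $\operatorname{Coll}(\omega,\alpha)$-name for a well-order of $\omega$ of type $\alpha$. For $a\in\Sigma$, every condition of this collapse lies in a $W[a]$-generic filter. Hence
$$a\in U_\alpha\iff W[a]\models\text{“}\operatorname{Coll}(\omega,\alpha)\text{ forces }(\check a,\dot z_\alpha)\in R\text{”}.$$
So all the upward closed sets $U_\alpha$ are local over the same model $W$.

Let $r$ enumerate the reals of $W$. By Lemma 4, every nonempty $U_\alpha$ meets $W[r]$. But $\rho$ is bounded on the countable set $\Sigma\cap W[r]$. Thus $U_\alpha$ is empty for large $\alpha$. ∎

## 4. The non-reductions

We use Rothberger's translation argument [11]. Regard $2^\omega$ as a group under addition modulo $2$. For $A,Z\subseteq2^\omega$,
$$y\notin Z\quad\Longrightarrow\quad\{t:t+A\subseteq Z\}\text{ is disjoint from }y+A. \tag{2}$$
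Indeed, $t\in y+A$ implies $y\in t+A$. Fix a comeager null set $H\subseteq2^\omega$. Its complement $H^c$ is meager and conull.

**(a) $\mathcal M\not\preceq\omega^\omega$.** Suppose that $F:\omega^\omega\to\mathcal M$ is increasing and cofinal. The sets
$$B_f=\{t:t+H^c\subseteq F(f)\}$$
increase with $f$, and they are null by (2). They cover $2^\omega$, because each $t+H^c$ is meager. This contradicts Lemma 5.

**(b) $\mathcal N\not\preceq\mathcal M$.** Suppose that $F:\mathcal M\to\mathcal N$ is increasing and cofinal. By Lemma 5, the set
$$Z_c=\bigcup_{f\in\omega^\omega}F(M(c,f))$$
is null for every $c$. Let $R=\{(t,c):t+H\subseteq Z_c\}$.

For fixed $c$, the set $\{t:(t,c)\in R\}$ is meager by (2). For fixed $t$, choose $X\in\mathcal M$ with $t+H\subseteq F(X)$. By Lemma 3, $F(X)\subseteq Z_c$ for comeager many $c$. So $\{c:(t,c)\in R\}$ is comeager. This contradicts Lemma 2.

**(c) $\omega^\omega\not\preceq\omega_1$.** Suppose that $(B_\alpha)_{\alpha<\omega_1}$ is an increasing cover of $\omega^\omega$ by bounded, hence meager, sets. Let $\rho(f)$ be the least $\alpha$ with $f\in B_\alpha$. Then $R=\{(f,g):\rho(f)\le\rho(g)\}$ contradicts Lemma 2.

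**(d) $\omega_1\not\preceq\mathcal N$.** By Lemma 6, it suffices to give an increasing cofinal map $\Sigma\to\mathcal N$. For each $n$, enumerate the clopen sets of measure at most $2^{-n}$ as $(C_{(n,k)})_{k\in\omega}$. Put
$$Y_a=\{x:x\in C_u\text{ for infinitely many }u\in a\}.$$
This set is null by Borel–Cantelli, and it increases with $a\in\Sigma$.

Given $Z\in\mathcal N$, take a sequence of basic clopen sets, with measures summing to at most $1$, that covers every point of $Z$ infinitely often. Cut it into consecutive finite groups so that group $n$ has total measure at most $2^{-n}$. Let $C_{(n,y(n))}$ be the union of group $n$. Then $y\in\Sigma$ and $Z\subseteq Y_y$.

**These four cases suffice.** Given (1), any further reduction would contradict one of them by transitivity.

- A reduction of $\mathcal M$, $\mathcal N$ or $\mathcal C$ to $\omega^\omega$ contradicts (a).
- A reduction of $\mathcal N$ or $\mathcal C$ to $\mathcal M$ contradicts (b).
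- A reduction of any of the other four sets to $\omega_1$ contradicts (c).
- A reduction of $\mathcal C$ to $\mathcal N$, or of $\omega_1$ to $\omega^\omega$, $\mathcal M$ or $\mathcal N$, contradicts (d).

## 5. The reductions

It remains to prove (1), for which $\mathsf{ZF}+\mathsf{DC}$ suffices. The first three constructions below are versions of those of Miller [9], Bartoszyński [1], Raisonnier–Stern [10] and Fremlin [4]. Each gives a cover as in Lemma 1.

**$\omega^\omega\preceq\mathcal M$.** Write $f^+(n)=\max_{i\le n}f(i)$, and let $\mathbf 0$ be the zero sequence. The sets $B_X=\{f:M(\mathbf 0,f^+)\subseteq X\}$, for $X\in\mathcal M$, increase and cover $\omega^\omega$. By Lemma 3, $X\subseteq M(c,h)$ for some $c$ and $h$. We show that $h$ bounds $B_X$.

Suppose that $f(n)>h(n)$ for infinitely many $n$. Choose infinitely many such $n$ for which the intervals $[n,n+h(n)+1]$ are disjoint. Let $x$ agree with $c$ on the corresponding intervals $[n,n+h(n)]$ and equal $1$ elsewhere. Then $x\notin M(c,h)$. But $x$ takes the value $1$ on every interval $[m,m+f^+(m)]$, so $x\in M(\mathbf 0,f^+)$. Thus $f\notin B_X$.

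**$\mathcal M\preceq\Sigma$.** A *block* is a function from a nonempty finite interval of $\omega$ to $2$. An *$n$-list* is a sequence of $2^n$ blocks whose domains are disjoint, lie in $[n,\infty)$, and are arranged from left to right. Enumerate the $n$-lists as $(\ell_{n,k})_{k\in\omega}$.

Call $y\in\omega^\omega$ *good for $X$* if each $x\in X$ extends a block of $\ell_{n,y(n)}$ for only finitely many $n$. Every meager $X$ has a good $y$: take $X\subseteq M(c,f)$, and form the lists from blocks $c{\upharpoonright}[m,m+f(m)]$. Hence the sets
$$B_a=\{X\in\mathcal M:\text{some }y\subseteq^*a\text{ is good for }X\},\qquad a\in\Sigma,$$
increase and cover $\mathcal M$.

Fix $a\in\Sigma$. For all large $n$, there are at most $2^n$ values of $k$ with $(n,k)\in a$. Select one block from each corresponding list $\ell_{n,k}$ as follows. At step $i$, take an unused list whose $i$-th block ends first, and select that block. Each selected block begins after the previous one ends, so their union $t_n$ is a finite partial function with domain in $[n,\infty)$. The points extending infinitely many $t_n$ form a dense $G_\delta$ set that misses every $X\in B_a$. Its complement bounds $B_a$.

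**$\Sigma\preceq\mathcal N$.** Using disjoint sets of coordinates, choose independent clopen sets $A_{(n,k)}$ of measure $2^{-n}$. For $a\in\Sigma$, let $N_a$ be the null set of points that lie in $A_u$ for infinitely many $u\in a$. The sets $B_Z=\{a:N_a\subseteq Z\}$, for $Z\in\mathcal N$, increase and cover $\Sigma$.

Fix $Z$, and take a compact set $K$ of positive measure disjoint from $Z$. After removing its relatively open null subsets, we may assume that every nonempty set $K_s=\{x\in K:s\subseteq x\}$, for $s\in2^{<\omega}$, has positive measure. For these $s$, put
$$b_s=\{u:A_u\cap K_s=\emptyset\}.$$
The second Borel–Cantelli lemma gives $b_s\in\Sigma$. These countably many sets have a common bound $b\in\Sigma$: take a union of cofinite subsets of them with summable weights.

If $a\in B_Z$, then $K$ is covered by the countably many closed sets $K\setminus\bigcup_{u\in a\setminus e}A_u$, where $e\subseteq a$ is finite. By Baire's theorem, one of these contains a nonempty $K_s$. Hence $a\subseteq^*b_s\subseteq^*b$, so $b$ bounds $B_Z$.

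**$\mathcal N\preceq\mathcal C$ and $\omega_1\preceq\mathcal C$.** Send $X\in\mathcal C$ to the union of the Borel null sets with a code in $X$, and to the supremum of the order types of the well-orders with a code in $X$, respectively. Both maps are increasing and cofinal.

This proves (1) and completes the proof of the theorem. ∎

**Remark.** Arguments (a), (b) and (c) use $(\star)$ only through the Baire property and Lemma 5. Under $\mathsf{AD}$, all sets of reals have the Baire property, and the statement of Lemma 5 holds by Goto's theorem [6]. So the strictness of $\omega^\omega\preceq\mathcal M\preceq\mathcal N$ also follows from $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}$, without assuming $V=L(\mathbb R)$ or that all sets are $\infty$-Borel.
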